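\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title{The mass of the farthest-point measure and\\ inequalities for Green potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infimum of the Green functions of a plane domain with poles in a compact set $E$ is a Green potential. Pritsker proved that its mass is at most one, and conjectured that it is less than one unless $E$ is a point. We compute the mass and settle the conjecture: it holds whenever $E$ has at least three points, and it fails exactly for an explicit family of domains and two-point sets. We then bound the mass away from one uniformly over all domains, with the optimal order of magnitude, and find the exact bound for simply connected domains. We also determine all admissible constants in the related inequalities for sums of Green potentials, and the best exponents in inequalities for Blaschke products.
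\end{abstract}

\section{Green potentials}\label{sec1}

Throughout the paper, $G\subset\ov\C$ is a domain whose complement $K:=\ov\C\setminus G$ is not polar, $g$ is its Green function, and $U^\nu(z):=\int g(z,\zeta)\,d\nu(\zeta)$ is the Green potential of a positive measure $\nu$. The set $E\subset G$ is compact and has at least two points. When its logarithmic capacity $\cp(E)$ is positive, we write $\mu_E$ for its Green equilibrium measure and $V=V_E$ for the energy of this measure. By \cite[Theorem II.5.11]{ST},
\begin{equation}\label{frost}
U^{\mu_E}\le V\ \text{ in } G,\qquad U^{\mu_E}=V\ \text{ quasi everywhere (q.e.) on } E.
\end{equation}
Integration against $\mu_E$ therefore gives $\min_E U^\nu\le V\nu(G)$.

Pritsker \cite{P} asked for constants $A$ and $B$ such that
\begin{equation}\label{AB}
\sum_{k=1}^m\min_E U^{\nu_k}\ge A+B\min_E\sum_{k=1}^m U^{\nu_k}
\end{equation}
for all positive measures $\nu_k$ with compact supports in $G$ and total mass one. His approach uses the pseudohyperbolic distance $d(a,b):=e^{-g(a,b)}$ and the function
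\[
u_E(z):=-\log\max_{a\in E}d(z,a)=\min_{a\in E}g(z,a).
\]
Theorem 1.1 of \cite{P} states that $u_E=U^{\sigma_E}$ for a positive measure $\sigma_E$ on $G$, that
\[
s=s(E,G):=\sigma_E(G)\le 1,
\]
and that $s<1$ if $G$ is simply connected. Theorem 1.2 of \cite{P} gives \eqref{AB} with
\begin{equation}\label{old}
B=s,\qquad A=C_E:=\int u_E\,d\mu_E-sV\le0.
\end{equation}
It is conjectured in \cite{P} that $s<1$ for every $G$. The Euclidean counterpart of $\sigma_E$ always has unit mass; it was introduced in \cite{Bo,P1} and studied in \cite{LP,GN}. We know of no later work on the conjecture. Our first result computes $s$ and settles it.

Let $M(z,\xi)$ be the Martin kernel of $G$, and let $\chi$ be the measure on the minimal Martin boundary that represents the constant function $1$, see \cite[Chapter 8]{AG}. Lines are counted as circles.

\begin{theorem}\label{mass}
We have
\begin{equation}\label{formula}
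s(E,G)=\inf\sum_k\min_E h_k=\int\min_{a\in E}M(a,\xi)\,d\chi(\xi),
\end{equation}
where the infimum is over all finite families of nonnegative harmonic functions in $G$ with $\sum_k h_k=1$.

Moreover, $s(E,G)=1$ if and only if there is a circle $\Gamma$ such that $K\setminus\Gamma$ is polar, $K\cap\Gamma$ has zero length, and $E$ consists of two points symmetric with respect to $\Gamma$. In particular, $s(E,G)<1$ for every $G$ whenever $E$ has at least three points.
\end{theorem}

The exceptional case does occur: take the middle-thirds Cantor set as $K$, and $E=\{i,-i\}$. All bounded harmonic functions in this domain are symmetric in $\R$. This is a known feature of such domains, see \cite{Bi} for the general setting.

Theorem \ref{mass} leaves open the possibility that $s$ comes arbitrarily close to $1$ as the domain becomes more complicated, while the size of $E$ relative to $G$ stays fixed. The next theorem rules this out. It assumes nothing about the connectivity or the regularity of $G$.

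\begin{theorem}\label{uniform}
There is an absolute constant $c>0$ with the following properties. If $d_{\max}$ and $d_{\min}$ are the largest and the smallest pseudohyperbolic distances between any three given distinct points of $E$, then
\begin{equation}\label{three}
s(E,G)\le 1-c\,d_{\max}d_{\min}.
\end{equation}
If $\cp(E)>0$, then
\begin{equation}\label{capbound}
s(E,G)\le\min\left\{4V,\ 1-c\,e^{-2V}\right\}.
\end{equation}
Both estimates have the best possible order. There are three-point sets with $1-s\asymp d_{\max}d_{\min}$ for all orders of magnitude of $d_{\min}\le d_{\max}$, and
\begin{equation}\label{lower}
\Sigma(v):=\sup\{s(E,G): V_E\le v\}\ge\tanh v,\qquad v>0,
\end{equation}
where the supremum is over all $G$ and $E$.
\end{theorem}

Here $\asymp$ means comparability with absolute constants. Thus
\[
\Sigma(v)\asymp\tanh v\quad\text{and}\quad 1-\Sigma(v)\asymp1-\tanh v,\qquad 0<v<\infty.
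\]
We do not determine the exact value of $\Sigma(v)$. For simply connected domains the extremal problem can be solved exactly, and the gap has order $e^{-V}$ instead of $e^{-2V}$.

By conformal invariance it suffices to consider the unit disk $D$, with its hyperbolic metric of curvature $-1$. Let $P(z,\xi):=(1-|z|^2)/|\xi-z|^2$. A horodisk with center $\xi\in\partial D$ is a set $\{z\in D:P(z,\xi)\ge t\}$ with $t>0$. The next result also describes the relation between the mass and hyperbolic geometry, a question raised in \cite{P}.

\begin{theorem}\label{disk}
Let $G=D$, and let $\mathcal L$ and $\mathcal A$ be the hyperbolic perimeter and area of the intersection $H$ of all horodisks containing $E$. Then
\begin{equation}\label{GB}
s(E,D)=1-\frac{\mathcal L-\mathcal A}{2\pi}.
\end{equation}
If $\cp(E)>0$, then
\begin{equation}\label{tanh}
s(E,D)\le\tanh(V/2),
\end{equation}
with equality if and only if $\partial\Delta\subset E\subset\Delta$ for a closed hyperbolic disk $\Delta$.
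\end{theorem}

We return to \eqref{AB}. The constant $A$ in \eqref{old} is sharp for the slope $B=s$, but a smaller slope usually gives a stronger inequality. Define
\[
\beta_m:=\frac1V\inf_{a_1,\dots,a_m\in E}\int\min_{1\le k\le m}g(z,a_k)\,d\mu_E(z),\qquad
\beta:=\frac1V\int u_E\,d\mu_E.
\]

\begin{theorem}\label{sums}
Let $\cp(E)>0$ and $m\ge2$. Any nonnegative superharmonic functions $w_1,\dots,w_m$ in $G$ satisfy
\begin{equation}\label{mult}
\sum_{k=1}^m\min_E w_k\ge\beta_m\min_E\sum_{k=1}^m w_k.
\end{equation}
Inequality \eqref{AB} holds for all admissible $\nu_1,\dots,\nu_m$ if and only if
\begin{equation}\label{region}
A\le\min\{0,(\beta_m-B)V\}.
\end{equation}
Furthermore, $\beta_m\searrow\beta\le s<1$, and $\beta<s$ if $G\setminus E$ is connected.
\end{theorem}

To compare this with \eqref{old}, put $t:=\min_E\sum_kU^{\nu_k}\in[0,V]$ and note that
\[
\beta t-(C_E+st)=(s-\beta)(V-t)\ge0.
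\]
Hence \eqref{mult} implies Theorem 1.2 of \cite{P}. For connected $G\setminus E$, it is strictly stronger whenever $t<V$. Our treatment of a fixed number of summands follows that of Boyd \cite{Bo} for polynomials and of Pritsker and Saff \cite{PS} for logarithmic potentials.

\section{Blaschke products}\label{sec2}

Write $\|\cdot\|_E$ for the supremum norm on $E$. For finite Blaschke products $B_k$ of total degree $n$, Theorem 2.1 of \cite{P} bounds $\prod_k\|B_k\|_E$ by $e^{-nC_E}\|\prod_kB_k\|_E^{s}$. Theorem \ref{sums} gives a stronger bound, in which the degree does not appear.

\begin{theorem}\label{blaschke}
Let $\cp(E)>0$ and $m\ge2$. If $f_1,\dots,f_m$ are analytic in $G$ and $|f_k|\le1$, then
\begin{equation}\label{prod}
\prod_{k=1}^m\|f_k\|_E\le\Big\|\prod_{k=1}^m f_k\Big\|_E^{\beta_m}.
\end{equation}
For $G=D$, the exponent $\beta_m$ cannot be increased even for finite Blaschke products.
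\end{theorem}

The exponents are explicit for a concentric disk. They are hyperbolic analogs of the constants in \cite{Bo}.

\begin{corollary}\label{concentric}
If $G=D$ and $E=\{z:|z|\le r\}$, $0<r<1$, then
\[
\beta_m=\frac{m}{\pi\log(1/r)}\int_0^{\pi/m}\log\frac{|1+r^2e^{i\theta}|}{r|1+e^{i\theta}|}\,d\theta,
\qquad
\beta=\frac{\log\big((1+r^2)/(2r)\big)}{\log(1/r)}.
\]
\end{corollary}

\section{Proofs}\label{sec3}

The quantities $s$, $d$ and $V$ are invariant under M\"obius maps. We use the chordal metric, its logarithmic kernel, and the corresponding potentials:
\[
[z,t]:=\frac{|z-t|}{\sqrt{1+|z|^2}\sqrt{1+|t|^2}},\qquad
\kappa(z,t):=-\log[z,t]\ge0,\qquad
p^\nu(z):=\int\kappa(z,t)\,d\nu(t).
\]
Let $\omega_a$ be the harmonic measure of $G$ at $a$. It is a unit measure on $K$ that vanishes on polar sets. There is a constant $c_a$ such that $v_a:=c_a+\kappa(\cdot,a)$ satisfies
\begin{equation}\label{rep}
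g(\cdot,a)=v_a-p^{\omega_a}\ \text{ in }G,\qquad
p^{\omega_a}\le v_a\ \text{ in }\ov\C,\qquad
p^{\omega_a}=v_a\ \text{ q.e. on }K.
\end{equation}
Indeed, after a rotation of the sphere taking $a$ to $\infty$, the measure $\omega_a$ is the logarithmic equilibrium measure of $K$. Then \eqref{rep} is the usual formula for the Green function, together with Frostman's theorem \cite[Theorems 3.3.4 and 4.3.14]{Ra}. Averaging $p^{\omega_a}\le v_a$ over the sphere shows that $c_a\ge0$.

\begin{proof}[Proof of Theorem \ref{mass}]
Exhaust $G$ by compact sets $F_n$ whose interiors satisfy $E\subset F_1^\circ$ and $F_n\subset F_{n+1}^\circ$. For a nonnegative harmonic function $h$, its regularized reduction on $F_n$ is the Green potential of a measure $\lambda_n^h$ on $\partial F_n$. This potential is at most $h$ in $G$ and equals $h$ in $F_n^\circ$, see \cite[Section 5.3]{AG}. If $\sum_kh_k=1$, then Fubini's theorem gives
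\[
\sigma_E(F_n^\circ)\le\sum_k\int U^{\lambda_n^{h_k}}\,d\sigma_E
=\sum_k\int u_E\,d\lambda_n^{h_k}
\le\sum_k\min_E U^{\lambda_n^{h_k}}=\sum_k\min_Eh_k.
\]
Hence $s$ does not exceed the infimum in \eqref{formula}.

Let $\eta>0$. By Harnack's inequality, there are $a_1,\dots,a_N\in E$ such that
\begin{equation}\label{net}
\min_k f(a_k)\le(1+\eta)\min_E f
\end{equation}
for every positive harmonic function $f$ in $F_1^\circ$. Write $\lambda_n^1=\sum_k\lambda_{n,k}$, where $\lambda_{n,k}$ is carried by the set on which $g(a_k,\cdot)=\min_jg(a_j,\cdot)$. Then
\[
\sum_kU^{\lambda_{n,k}}(a_k)\le(1+\eta)\int u_E\,d\lambda_n^1
=(1+\eta)\int U^{\lambda_n^1}\,d\sigma_E\le(1+\eta)s.
\]
In $F_n^\circ$, the functions $U^{\lambda_{n,k}}$ are nonnegative and harmonic, with sum $1$. Along a subsequence they converge to harmonic functions $h_k\ge0$ in $G$ with $\sum_kh_k=1$ and $\sum_kh_k(a_k)\le(1+\eta)s$. This proves the first equality in \eqref{formula}.

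If $\sum_kh_k=1$, the Martin representing measures of the $h_k$ add up to $\chi$, by uniqueness. Therefore $\sum_k\min_Eh_k\ge\int\min_EM(\cdot,\xi)\,d\chi(\xi)$. Conversely, partition the Martin boundary into Borel sets $X_k$ on which $M(a_k,\cdot)=\min_jM(a_j,\cdot)$, and put $h_k:=\int_{X_k}M(\cdot,\xi)\,d\chi(\xi)$. By \eqref{net},
\[
\sum_kh_k(a_k)\le(1+\eta)\int\min_EM(\cdot,\xi)\,d\chi(\xi).
\]
This completes the proof of \eqref{formula}.

We next show that there are positive measures $\tau$ and $\rho_a$ on $K$ such that
\begin{equation}\label{tau}
\omega_a=\tau+\rho_a,\qquad \tau(K)=s,\qquad\rho_a(K)=1-s,\qquad a\in E.
\end{equation}
Let $(b_k)$ be a dense sequence in $E$, and let $\tau_n$ be the greatest measure dominated by $\omega_{b_1},\dots,\omega_{b_n}$. There is a Borel partition $Y_1,\dots,Y_n$ of $K$ such that $\tau_n=\omega_{b_k}$ on $Y_k$. Applying \eqref{formula} with $h_k(z)=\omega_z(Y_k)$, we get $\tau_n(K)\ge s$. The decreasing limit of the $\tau_n$ has mass at least $s$. It is dominated by each $\omega_a$, $a\in E$, because $a\mapsto\omega_a(Y)$ is continuous for every Borel set $Y$. A suitable multiple of this limit is the required $\tau$.

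Suppose that $s=1$, and let $a,b\in E$ be distinct. Then $\omega_a=\omega_b$ by \eqref{tau}, so $v_a=v_b$ q.e. on $K$ by \eqref{rep}. The equation $v_a=v_b$ defines a circle of Apollonius $\Gamma$, with respect to which $a$ and $b$ are symmetric. Thus $K\setminus\Gamma$ is polar. Since $K$ is not polar, only one circle has this property. So $a$ determines $b$, and $E=\{a,b\}$.

It remains to decide when $s=1$ for such a configuration. We may assume that $\Gamma=\partial D$ and $E=\{0,\infty\}$. Put $K_0:=K\cap\Gamma$. The function
\[
h(z):=\frac1{2\pi}\int_{K_0}\frac{1-|z|^2}{|\xi-z|^2}\,|d\xi|
\]
is harmonic off $K_0$ and satisfies $|h|\le1$. If $K_0$ has positive length, then $h(0)=-h(\infty)>0$, and the pair $(1\pm h)/2$ in \eqref{formula} gives $s<1$.

Suppose instead that $K_0$ has zero length. A bounded harmonic function $f$ in $G$ extends harmonically across the polar set $K\setminus K_0$. The function $f(z)-f(1/\bar z)$ is bounded and harmonic in $D$, and tends to zero at every point of $\Gamma\setminus K_0$. Hence
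\begin{equation}\label{sym}
f(z)=f(1/\bar z).
\end{equation}
Every $h_k$ in \eqref{formula} is therefore constant on $E$, and $s=1$.
\end{proof}

For three points, the above argument confines $K$ to the intersection of two circles. Theorem \ref{uniform} needs a quantitative form of this, which rests on two lemmas about logarithmic capacity.

For a compact set $T\subset\C$ with $\diam T\le r$, put
\[
\ell_r(T):=\log\frac r{\cp(T)}\in[\log2,\infty].
\]
The lower bound comes from $\cp(T)\le\frac12\diam T$, see \cite[Theorem 5.3.4]{Ra}. By \cite[Theorem 5.1.4]{Ra},
\begin{equation}\label{subadd}
\frac1{\ell_r(T)}\le\sum_j\frac1{\ell_r(T_j)}\qquad\text{if }T=\bigcup_jT_j\text{ and }\diam T\le r.
\end{equation}
The first lemma finds a scale at which a set keeps much of its capacity and has two separated parts that are not too thin.

\begin{lemma}\label{select}
Let $L\subset\C$ be compact, with $\gamma:=\cp(L)>0$. There are $r\ge\gamma$ and compact sets $S_1,S_2\subset S\subset L$ such that
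\[
\diam S\le r,\qquad\cp(S)\ge\frac\gamma2,\qquad\dist(S_1,S_2)\ge\frac r{12},\qquad
\ell_r(S_j)\le\frac{289\,r}\gamma\quad(j=1,2).
\]
\end{lemma}

\begin{proof}
By scaling, let $\gamma=1$. Call $r\in\{1,4,4^2,\dots\}$ good if $L$ has a compact subset $S$ with $\diam S\le r$ and $\log\cp(S)\ge-1/(2\sqrt r)$. All large $r$ are good, while $r=1$ is not, because $\log2>1/2$. Take the smallest good $r$ and a corresponding $S$. Then $\cp(S)\ge1/2$ and $\ell_r(S)\le\log r+1/(2\sqrt r)\le r$.

The set $S$ is covered by $17^2=289$ closed squares of side $r/17$, each of diameter less than $r/12$. By \eqref{subadd}, its intersection $S_1$ with one of them satisfies $\ell_r(S_1)\le289r$. Define
\[
S_2:=\{z\in S:\dist(z,S_1)\ge r/12\},\qquad T:=\{z\in S:\dist(z,S_1)\le r/12\}.
\]
Since $\diam T\le r/4$ and $r/4$ is not good, we have $\ell_r(T)\ge\log r+1/\sqrt r$. Now \eqref{subadd} gives
\[
\frac1{\ell_r(S_2)}\ge\frac1{\log r+1/(2\sqrt r)}-\frac1{\log r+1/\sqrt r}
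\ge\frac1{2\sqrt r(1+\log r)^2}\ge\frac1{32r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{fold}
Let $L\subset\C$ be compact, and let $\lambda$ be a finite positive measure on $\C$ without atoms. Suppose that
\begin{equation}\label{foldhyp}
Q(z,w):=|z-w|\,|z-\bar w|\le\int\big|\log|z-t|-\log|w-t|\big|\,d\lambda(t)
\end{equation}
for all $z,w\in L\setminus Z$, where $Z$ is polar. Then $\cp(L)^2\le C_0\lambda(\C)$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $\cp(L)>0$. A dilation by a factor $\alpha>0$ multiplies $Q$ by $\alpha^2$ and preserves the integrand in \eqref{foldhyp}. So we may assume that $\cp(L)=1$, and we must bound $\eta:=\lambda(\C)$ from below.

Let $\nu_T$ denote the logarithmic equilibrium measure of $T$. If $T_1,T_2\subset L$ are nonpolar compact sets with $\diam(T_1\cup T_2)\le r$, then
\begin{equation}\label{pair}
\iint Q\,d\nu_{T_1}\,d\nu_{T_2}\le2\eta\big(\ell_r(T_1)+\ell_r(T_2)\big).
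\end{equation}
To see this, fix $t$. If some point of $T_1\cup T_2$ is at distance at least $2r$ from $t$, then the integrand in \eqref{foldhyp} is at most $\log2$ on $T_1\times T_2$. Otherwise it is at most $\log(2r/|z-t|)+\log(2r/|w-t|)$. By Frostman's theorem, the integral of this sum against $\nu_{T_1}\times\nu_{T_2}$ is at most $\ell_r(T_1)+\ell_r(T_2)+2\log2$. Since $\ell_r\ge\log2$, integration in $t$ gives \eqref{pair}.

Take $r\ge1$, $S$, $S_1$ and $S_2$ from Lemma \ref{select}, and put
\[
T:=\{z\in S:|\im z|\le r/96\},\qquad S^\pm:=\{z\in S:\pm\im z\ge r/96\}.
\]
Suppose first that $\ell_r(T)\le2r^2$. For $w\in T$, $z_1\in S_1$ and $z_2\in S_2$, one of the points $z_j$ satisfies $|z_j-w|\ge r/24$, and hence $|z_j-\bar w|\ge r/48$. Thus $Q(z_1,w)+Q(z_2,w)\ge r^2/1152$. Integrating against the three equilibrium measures and using \eqref{pair}, we obtain
\[
r^2/1152\le4\eta\,(289r+2r^2).
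\]
This bounds $\eta$ from below.

Suppose now that $\ell_r(T)>2r^2$. Put $\ell:=\log(2r)\le r$, so that $\ell_r(S)\le\ell$ and $\ell_r(T)\ge\ell(\ell+1)$. By \eqref{subadd},
\[
\frac1{\ell_r(S^+)}+\frac1{\ell_r(S^-)}\ge\frac1\ell-\frac1{\ell(\ell+1)}=\frac1{\ell+1}.
\]
Hence one of the sets $S^\pm$ has capacity $\gamma'\ge re^{-2\ell-2}=1/(4e^2r)$. Apply Lemma \ref{select} to this set, obtaining $r'$, $S_1'$ and $S_2'$. For $z\in S_1'$ and $w\in S_2'$ we have $|z-w|\ge r'/12$ and $|z-\bar w|\ge r/48$. So \eqref{pair}, with $r'$ in place of $r$, gives
\[
\frac{rr'}{576}\le4\eta\,\frac{289\,r'}{\gamma'}\le16\cdot289\,e^2\,\eta\,rr'.
\]
Again $\eta$ is bounded below by an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We begin with \eqref{three}. Move the three points to $0,1,\infty$ so that $d(0,1)=d_{\max}$. Then $K$ is a compact subset of $\C$. Until \eqref{three} is proved, $a$ and $b$ range over $\{0,1,\infty\}$. Put $\eps:=1-s$. Since $d_{\max}\le1$, we may assume that
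\begin{equation}\label{small}
\eps\le d_{\min}/360.
\end{equation}
We use \eqref{rep} and \eqref{tau}, and set
\[
\Lambda:=1+\max_ac_a,\qquad W:=\tfrac12\log\left(e^{2c_0}+e^{2c_\infty}\right)\in[0,\Lambda].
\]
With $r_0:=e^{c_0-c_\infty}$ and $r_1:=\sqrt2\,e^{c_1-c_\infty}$, define
\[
x(z):=v_\infty(z)-v_0(z)=\log\frac{|z|}{r_0},\qquad
y(z):=v_\infty(z)-v_1(z)=\log\frac{|z-1|}{r_1}.
\]

\emph{Step 1: concentration of $\tau$.}
The identity $[z,0]^2+[z,\infty]^2=1$ says that $e^{2c_0-2v_0}+e^{2c_\infty-2v_\infty}=1$. Hence $W$ always lies between $v_0(z)$ and $v_\infty(z)$. It follows that
\begin{equation}\label{W}
p^\tau\le\min(v_0,v_\infty)\le W,\qquad|v_a-W|\le|x|+|y|.
\end{equation}
In particular, $\int p^{\rho_a}\,d\tau=\int p^\tau\,d\rho_a\le\eps\Lambda$. By \eqref{rep},
\begin{equation}\label{xy}
x=p^{\rho_\infty}-p^{\rho_0},\qquad y=p^{\rho_\infty}-p^{\rho_1}\qquad\text{q.e. on }K,
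\end{equation}
and all these potentials are finite on $K$. Therefore
\begin{equation}\label{conc}
\int(|x|+|y|)\,d\tau\le4\eps\Lambda.
\end{equation}

\emph{Step 2: a lower bound for the Green function.}
Let $a\ne b$. From \eqref{W} and \eqref{conc},
\[
p^\tau(b)=\int(v_b-c_b)\,d\tau\le(1-\eps)(W-c_b)+4\eps\Lambda\le W-c_b+5\eps\Lambda.
\]
Since $\kappa(\cdot,b)\le v_b=p^\tau+p^{\rho_b}$ q.e. on $K$, we also have
\[
p^{\rho_a}(b)\le\eps\Lambda+\iint\kappa(z,t)\,d\rho_a(z)\,d\rho_b(t).
\]
Now $[a,b]\ge1/\sqrt2$ and $\log(3\sqrt2)<2$. By the triangle inequality, for any $z$ and $t$ at least one of $\kappa(z,b)$, $\kappa(t,a)$, $\kappa(z,t)$ is at most $2$. Where $\kappa(z,b)\le2$, we have $p^{\rho_b}(z)\le v_b(z)\le2\Lambda$. So this part of the double integral is at most $2\eps\Lambda$. By symmetry, so is the part where $\kappa(t,a)\le2$. The remaining part is at most $2\eps^2$. Thus $p^{\rho_a}(b)\le7\eps\Lambda$, and \eqref{rep} yields
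\begin{equation}\label{glow}
g(a,b)\ge c_a-p^\tau(b)-p^{\rho_a}(b)\ge c_a+c_b-W-12\eps\Lambda.
\end{equation}

\emph{Step 3: a bound for $\Lambda$.}
By \eqref{conc} and $\tau(K)\ge1/2$, there is a point $z$ with $|x(z)|+|y(z)|\le8\eps\Lambda$. At least two of the three points $b$ satisfy $\kappa(z,b)\le2$, and for these \eqref{W} gives $c_b\ge W-2-8\eps\Lambda$. Choose $a$ with $c_a=\Lambda-1$, and choose such a point $b\ne a$. Then \eqref{glow} implies
\[
\log(1/d_{\min})\ge g(a,b)\ge\Lambda-3-20\eps\Lambda\ge\Lambda/2-3.
\]
Since $e^{-t}(6+2t)^2\le36$ for $t\ge0$, we conclude from \eqref{small} that
\begin{equation}\label{Lam}
\eps\Lambda\le\eps\Lambda^2\le1/10.
\end{equation}

\emph{Step 4: two estimates for a capacity.}
Consider the compact set $L:=\{z\in K:|x(z)|+|y(z)|\le1\}$. By \eqref{conc}, $\tau(L)\ge1-5\eps\Lambda\ge1/2$. By \eqref{W} and \eqref{Lam}, the unit measure $\nu:=\tau|_L/\tau(L)$ satisfies
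\[
\iint\kappa\,d\nu\,d\nu\le\frac W{\tau(L)}\le W(1+10\eps\Lambda)\le W+1.
\]
We have $-\log|z-w|=\kappa(z,w)-\kappa(z,\infty)-\kappa(w,\infty)$, and $\kappa(\cdot,\infty)\ge W-c_\infty-1$ on $L$ by \eqref{W}. Hence the logarithmic energy of $\nu$ is at most $2c_\infty-W+3$, and
\begin{equation}\label{caplow}
\cp(L)\ge e^{W-2c_\infty-3}.
\end{equation}

For the opposite estimate we use the identity
\[
(z-w)(z-\bar w)=(z-1)\left(|z|^2-|w|^2\right)-z\left(|z-1|^2-|w-1|^2\right).
\]
Since $|z|=r_0e^{x(z)}$ and $|z-1|=r_1e^{y(z)}$, it gives for $z,w\in L$ that
\[
Q(z,w)\le R\,\big(|x(z)-x(w)|+|y(z)-y(w)|\big),\qquad R:=2e^3r_0r_1\max(r_0,r_1).
\]
The measures $\rho_a$ have equal masses. So \eqref{xy} shows that, q.e. on $K$, the function $x(z)$ differs by a constant from $\int\log|z-t|\,d(\rho_0-\rho_\infty)(t)$. The same holds for $y$, with $\rho_1$ in place of $\rho_0$. Thus \eqref{foldhyp} holds with $\lambda=R(\rho_0+\rho_1+2\rho_\infty)$, and Lemma \ref{fold} gives
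\[
\cp(L)^2\le4C_0R\eps.
\]
Choose $j\in\{0,1\}$ with $c_j=\max(c_0,c_1)$, so that $R\le4e^3e^{c_0+c_1+c_j-3c_\infty}$. Using \eqref{caplow}, and then \eqref{glow} and \eqref{Lam}, we find absolute constants $C_1,C_2$ such that
\[
1\le C_1\eps\,e^{(c_0+c_1-W)+(c_j+c_\infty-W)}
\le C_2\eps\,e^{g(0,1)+g(j,\infty)}\le\frac{C_2\eps}{d_{\max}d_{\min}}.
\]
This proves \eqref{three}.

\emph{Step 5: proof of \eqref{capbound}.}
Let $a,b\in E$ maximize $d$ on $E\times E$. By \eqref{frost}, there is $z\in E$ with $g(z,a)+g(z,b)\le2V$. The points $a,b,z$ are distinct, and for this triple
\[
d_{\max}d_{\min}\ge d(z,a)\,d(z,b)\ge e^{-2V}.
\]
Hence $s\le1-ce^{-2V}$.

For the bound $s\le4V$ we use Hersch's centering argument \cite{He}. Identify $\ov\C$ with the unit sphere in $\R^3$, with position vector $X$, area element $dS$ and Laplacian $\Delta_S$. A finite measure without atoms on the sphere can be moved by a M\"obius map so that its center of mass is the origin \cite{He,DE}. We may therefore assume that $\int X\,d\tau=0$. Then $|\int X\,d\omega_a|\le1-s$ for $a\in E$, by \eqref{tau}.

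Extend $g(\cdot,a)$ by zero on $K$. By \eqref{rep}, $\Delta_Sg(\cdot,a)=2\pi(\omega_a-\delta_a)$ in the sense of distributions, where $\delta_a$ is the unit mass at $a$. Since $\Delta_SX=-2X$, it follows that
\[
s\le\Big|X(a)-\int X\,d\omega_a\Big|
=\frac1\pi\Big|\int_Gg(z,a)X(z)\,dS(z)\Big|\le\frac1\pi\int_Gg(z,a)\,dS(z),\qquad a\in E.
\]
Integrating against $\mu_E$ and using \eqref{frost}, we get $s\le4V$.

\emph{Step 6: sharpness.}
Fix a nonpolar compact set $K\subset[3,4]$ of zero length. For $0<\eta\le\alpha\le1$, let $E=\{i\alpha,-i\alpha,i(\alpha-\eta)\}$. Then $d_{\max}\asymp\alpha$ and $d_{\min}\asymp\eta$. Let $h\ge0$ be bounded and harmonic in $G$. The function $t\mapsto h(it)$ is even, by \eqref{sym} transferred to the real line. Its second derivative on $[-1,1]$ is bounded in modulus by $C_3h(0)$ with $C_3$ absolute, by the Poisson formula in $|z|<2$. Hence $\min_Eh\ge h(i\alpha)-C_3\alpha\eta\,h(0)$, and \eqref{formula} gives $1-s\le C_3\alpha\eta$. So \eqref{three} has the best order.

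Next, let $K\subset\partial D$ be compact, with zero length and capacity $\gamma>0$. We can make $\gamma$ arbitrarily close to $1$, since the preimage of $K$ under $z^n$ has zero length and capacity $\gamma^{1/n}$, see \cite[Theorem 5.2.5]{Ra}. Let $E$ be the union of the circles $|z|=r$ and $|z|=1/r$, where $0<r<1$. By \eqref{sym} and Harnack's inequality in $D$, every bounded harmonic $h\ge0$ in $G$ satisfies $\min_Eh\ge\frac{1-r}{1+r}h(0)$. Hence
\[
s\ge\frac{1-r}{1+r}=\tanh\Big(\frac12\log\frac1r\Big).
\]
We have $g(0,\infty)=-\log\gamma$ and, by symmetry, $g(z,0)+\log|z|\to-\log\gamma$ as $z\to0$. By the mean value property, the uniform unit measure on either circle has Green energy $-\log r-\log\gamma$, and the mutual energy of these two measures is $-\log\gamma$. Their average shows that $V\le\frac12\log(1/r)-\log\gamma$. Given $v>-\log\gamma$, choose $r$ so that this bound equals $v$. Then $\Sigma(v)\ge\tanh(v+\log\gamma)$, and \eqref{lower} follows as $\gamma\to1$.
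\end{proof}

\begin{proof}[Proof of Theorem \ref{disk}]
Put $q(\xi):=\min_EP(\cdot,\xi)$. This function is continuous, and it equals $\min_HP(\cdot,\xi)$. Formula \eqref{formula} reads
\[
2\pi s=\int_{\partial D}q(\xi)\,|d\xi|.
\]
Let $(\xi_j)$ be a dense sequence of distinct points of $\partial D$. For $n\ge2$, let $\Pi_n$ be the intersection of the horodisks $\{P(\cdot,\xi_j)\ge q(\xi_j)\}$, $j\le n$. These sets are compact and hyperbolically convex, and they decrease to $H$. Horodisks are Euclidean disks of radius less than $1$, so $H$ contains a neighborhood of the Euclidean midpoint of two distinct points of $E$. Thus $\Pi_n$ is a nondegenerate polygon bounded by finitely many horocyclic arcs.

Let $\xi\notin\{\xi_1,\dots,\xi_n\}$. In the half-plane model with $\xi=\infty$, the set $\Pi_n$ is an intersection of Euclidean disks, and $P(\cdot,\xi)$ is a positive multiple of the height. So $P(\cdot,\xi)$ has a unique minimum point $a$ on $\Pi_n$. This point is characterized by the condition that the geodesic ray from $a$ to $\xi$ starts in the cone of inner normals at $a$. On a side of $\Pi_n$ the inner normal points to some $\xi_j$, so $a$ is a vertex.

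The points $\xi$ that correspond to a given vertex $a$ therefore form an arc, which is seen from $a$ under the exterior angle $\theta_a$. The integral of $P(a,\xi)\,|d\xi|$ over this arc is $\theta_a$. Horocycles have geodesic curvature $1$, so the Gauss--Bonnet theorem gives
\[
\int_{\partial D}\min_{\Pi_n}P(\cdot,\xi)\,|d\xi|=\sum_a\theta_a=2\pi+\mathcal A(\Pi_n)-\mathcal L(\Pi_n).
\]
Let $n\to\infty$. By monotone convergence, and by the continuity of area and perimeter on convex bodies, we obtain \eqref{GB}.

Write $\mathcal L=2\pi\sinh\rho$. The hyperbolic isoperimetric inequality \cite{Sa} states that $\mathcal L^2\ge4\pi\mathcal A+\mathcal A^2$, with equality only for disks. It gives $2\pi+\mathcal A\le2\pi\cosh\rho$, and hence $s\le e^{-\rho}$.

The comparison of capacity with hyperbolic perimeter that we need next goes back to Gehring \cite{Ge}; we include the argument. By Steiner's formula \cite{Sa}, the curve at hyperbolic distance $t$ from $H$ has length
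\[
\mathcal L\cosh t+(2\pi+\mathcal A)\sinh t\le2\pi\sinh(\rho+t).
\]
Put $J:=\int_\rho^\infty dx/\sinh x=\log\coth(\rho/2)$. Consider the function that equals $J^{-1}\int_{\rho+t}^\infty dx/\sinh x$ at distance $t\ge0$ from $H$. It is $1$ on $H$, tends to $0$ at $\partial D$, and has Dirichlet integral at most $2\pi/J$. The least Dirichlet integral under these boundary conditions is $2\pi/V_H$. Thus $V\ge V_H\ge J$, and
\[
s\le e^{-\rho}=\tanh(J/2)\le\tanh(V/2).
\]
If equality holds, then $H$ is a hyperbolic disk and $V=V_H$. Uniqueness of the equilibrium measure gives $\mu_E=\mu_H$, so $\partial H\subset E\subset H$. Conversely, if $\partial\Delta\subset E\subset\Delta$, we may take $\Delta=\{|z|\le r\}$. Then $s=(1-r)/(1+r)$ and $V=\log(1/r)$, which gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Replace each $w_k$ by its regularized reduction on a compact neighborhood of $E$. This does not change $w_k$ on $E$, so we may assume that $w_k=U^{\nu_k}$ with compactly supported $\nu_k$. Put $\nu:=\sum_k\nu_k$ and $t:=\min_EU^\nu$. By \eqref{frost}, $U^\nu\ge(t/V)U^{\mu_E}$ on $E$. Since $\mu_E$ has finite energy and is supported on $E$, the domination principle \cite[Theorem II.5.8]{ST} extends this inequality to $G$.

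Let $a_k$ be a minimum point of $w_k$ on $E$, and let $F:=\{a_1,\dots,a_m\}$. Then $u_F=U^{\sigma_F}$, where $\sigma_F$ is a unit point mass if $F$ is a point. Hence
\[
\sum_kU^{\nu_k}(a_k)\ge\int u_F\,d\nu=\int U^\nu\,d\sigma_F
\ge\frac tV\int U^{\mu_E}\,d\sigma_F=\frac tV\int u_F\,d\mu_E\ge\beta_mt.
\]
This is \eqref{mult}. If $\nu$ is a unit measure, then $0\le t\le V$. On this interval \eqref{region} implies $A+Bt\le\beta_mt$, so \eqref{region} is sufficient for \eqref{AB}.

Conversely, suppose that \eqref{AB} holds. Taking $\nu_k=\delta_z/m$, we get $A\le u_E(z)-Bu_E(z)$ for every $z\in G$. The potential $u_E$ has infimum zero, so $A\le0$.

Let $\tau_n$ be the normalized counting measures of the Green Fekete points of $E$. By \cite[Lemma 3.2]{P}, $\tau_n\to\mu_E$ in the weak* topology and $\min_EU^{\tau_n}\to V$. Let $F=\{a_1,\dots,a_m\}\subset E$ consist of distinct points. As $E$ is infinite, such sets suffice in the definition of $\beta_m$. Since $m\ge2$, the function $u_F$ is finite and continuous. Write $\tau_n=\sum_k\nu_{k,n}$ by assigning each Fekete point $z$ to an index $k$ with $g(z,a_k)=u_F(z)$. Then
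\begin{equation}\label{fek}
\sum_k\min_EU^{\nu_{k,n}}\le\sum_kU^{\nu_{k,n}}(a_k)=\int u_F\,d\tau_n\longrightarrow\int u_F\,d\mu_E.
\end{equation}
It follows that $A+BV\le\beta_mV$, which proves that \eqref{region} is necessary.

The numbers $\beta_m$ decrease and are at least $\beta$. Taking the $a_k$ from a dense sequence in $E$, we get $\beta_m\to\beta$ by dominated convergence. We have $s<1$ by Theorem \ref{mass}, and Fubini's theorem gives
\[
(s-\beta)V=\int(V-U^{\mu_E})\,d\sigma_E\ge0.
\]
Suppose finally that $G\setminus E$ is connected and $\beta=s$. By the maximum principle, $U^{\mu_E}<V$ in $G\setminus E$. So $\sigma_E$ is carried by $E$, and $u_E$ is harmonic in $G\setminus E$. For some $a\in E$, the nonnegative harmonic function $g(\cdot,a)-u_E$ has a zero in $G\setminus E$, and therefore vanishes there identically. Let $N\subset G$ be a compact neighborhood of $E$. Then $\mu_N$ is carried by $\partial N$, and $U^{\mu_N}=V_N$ on $E$. Hence
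\[
sV_N=\int U^{\mu_N}\,d\sigma_E=\int u_E\,d\mu_N=U^{\mu_N}(a)=V_N,
\]
which contradicts $s<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blaschke}]
We may assume that no $f_k$ vanishes identically. Then \eqref{prod} is \eqref{mult} for $w_k=-\log|f_k|$. If $G=D$, the measures in \eqref{fek} satisfy $nU^{\nu_{k,n}}=-\log|B_{k,n}|$ for finite Blaschke products $B_{k,n}$, possibly of degree zero. If \eqref{prod} holds for these products with an exponent $b$, then $bV\le\int u_F\,d\mu_E$ by \eqref{fek}. Taking the infimum over $F$ gives $b\le\beta_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{concentric}]
Here $V=\log(1/r)$, and $\mu_E$ is the uniform unit measure on $|z|=r$. Given $a_1,\dots,a_m\in E$, split $\mu_E=\sum_k\nu_k$ according to the index that minimizes $g(z,a_k)$. The superharmonic function $U^{\nu_k}$ attains its minimum over $E$ at a point $b_k$ with $|b_k|=r$. Replacing each $a_k$ by $b_k$ does not increase the integral that defines $\beta_m$.

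For $|b|=r$, the function
\[
\phi(\theta):=g(-be^{i\theta},b)=\log\frac{|1+r^2e^{i\theta}|}{r|1+e^{i\theta}|}
=\frac12\log\left(1+\frac{(1-r^2)^2}{4r^2\cos^2(\theta/2)}\right)
\]
is even, and increasing on $[0,\pi)$. If the points $-b_k$ cut the circle into arcs of angular lengths $2\alpha_k$, the integral equals $\pi^{-1}\sum_k\int_0^{\alpha_k}\phi(\theta)\,d\theta$. Since $\sum_k\alpha_k=\pi$, convexity shows that this is smallest when all $\alpha_k=\pi/m$. This gives $\beta_m$, and $\beta=\phi(0)/V$ follows by letting $m\to\infty$.
\end{proof}

\end{document}
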